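\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inn}{Inn}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\title[Critical structures and angular derivatives]{Inner Functions, Critical Structures and Angular Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a geometric description of the inner factors of derivatives of inner functions of finite $\mathcal{L}(p)$-entropy, $1<p<\infty$. We also obtain a two-sided pointwise estimate of the M\"obius distortion of an arbitrary inner function in terms of its critical structure. It leads to a Frostman type criterion for the angular derivative and to descriptions of the inner functions whose derivative lies in a Hardy space.
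\end{abstract}

\maketitle

\section{Introduction}

Denote by $\D$ the unit disc, by $\T$ its boundary and by $m$ the normalized Lebesgue measure on $\T$. For $z,w\in\D$ put $\rho(z,w)=|z-w|/|1-\overline wz|$, so that the hyperbolic distance is $d_h=\log\frac{1+\rho}{1-\rho}$. Throughout the paper $f$ is a non-constant analytic self-mapping of $\D$. Its hyperbolic derivative and the modulus of its angular derivative are
$$
D_hf(z)=\frac{(1-|z|^2)|f'(z)|}{1-|f(z)|^2}\le 1,\qquad |f'(\xi)|=\lim_{r\to1}\frac{1-|f(r\xi)|}{1-r}\in(0,\infty],\quad \xi\in\T .
$$
Following \cite{BN}, we say that an inner function $f$ has finite $\mathcal L(p)$-entropy if $\log|f'|\in L^p(\T)$. For $p=1$ one speaks of finite entropy, which means that $f'$ is in the Nevanlinna class. For $p>1$ the condition means that $f'$ is in the Privalov class $\mathcal N_p$.

The M\"obius distortion of $f$ and its accumulated version are
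$$
\mu(f)=1-D_hf,\qquad A(f)(\xi)=\int_0^1\mu(f)(r\xi)\frac{2\,dr}{1-r^2}.
$$
Gumenyuk, Kourou, Moucha and Roth \cite{GKMR} and Ivrii and Urba\'nski \cite{IU} proved that
\begin{equation}\label{known}
|f'(\xi)|<\infty\iff A(f)(\xi)<\infty,\qquad\text{and}\qquad A(f)\le\log|f'|\ \text{ if } f(0)=0.
\end{equation}
Bampouras and Nicolau \cite{BN} then showed that $\log|f'|$ and $A(f)$ lie in the same spaces $L^p(\T)$.

The angular derivative can be read off from the zeros. If $f=BS_\sigma$, where $B$ is a Blaschke product with zeros $\{a_n\}$ and $S_\sigma$ is the singular inner function with measure $\sigma$, then the formula of Frostman and of Ahern and Clark \cite{AC} states that
\begin{equation}\label{frostman}
|f'(\xi)|=\sum_n\frac{1-|a_n|^2}{|\xi-a_n|^2}+2\int_\T\frac{d\sigma(\zeta)}{|\xi-\zeta|^2}.
\end{equation}
Inner functions can also be parametrized by their critical points, a line of work started by Heins \cite{heins} and Kraus \cite{kraus}. Dyakonov \cite{dyakonov} asked which inner functions occur as the inner factor $\Inn f'$ of the derivative of an inner function. Recall that a closed set $E\subset\T$ of measure zero is a $\mathcal C(p)$-Beurling--Carleson set if $\log\dist(\cdot,E)\in L^p(\T)$, and a Beurling--Carleson set if this holds for $p=1$. Ivrii \cite{ivrii19} answered the question as follows.

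\medskip
\noindent\textbf{Ivrii's theorem.} \emph{An inner function $\Theta=BS_\sigma$ equals $\Inn f'$ for some inner function $f$ of finite entropy if and only if $\sigma$ is concentrated on a countable union of Beurling--Carleson sets. In that case $f$ is unique up to post-composition with an automorphism of $\D$.}
\medskip

Thus $\Theta$ determines $|f'|$, but it does so through a nonlinear equation, and there is no analogue of \eqref{frostman}. Our purpose is to recover the size of $f'$ from the critical structure of $f$. We begin by solving Dyakonov's problem in the classes $\mathcal L(p)$.

For a half-open dyadic arc $I\subset \T$ write $|I|=m(I)$ and
$$
Q(I)=\{r\xi:\xi\in I,\ 0\le 1-r\le|I|\},\qquad T(I)=\{r\xi\in Q(I):1-r>|I|/2\}.
$$
Let $z_I=(1-3|I|/4)\xi_I$, where $\xi_I$ is the midpoint of $I$. A \emph{tree} with root $I$ is a family $\mathcal T$ of dyadic subarcs of $I$ which contains $I$ and the parent of each of its other members. Its \emph{star} $R(\mathcal T)$ consists of the boxes $T(J)$, $J\in\mathcal T$, and of those $\xi\in I$ for which every dyadic subarc of $I$ containing $\xi$ is in $\mathcal T$. Given an inner function $\Theta=BS_\sigma$, consider the finite measure on $\overline\D$
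$$
\nu=\sum_{B(c)=0}(1-|c|)\,\delta_c+\sigma ,
$$
where zeros are counted with multiplicity. We call $I$ \emph{heavy} if some tree $\mathcal T$ with root $I$ satisfies
\begin{equation}\label{heavy}
\nu(R(\mathcal T))>\frac12\sum_{J\in\mathcal T}|J| .
\end{equation}
Let $N_\Theta(\xi)$ be the number of heavy arcs containing $\xi$.

\begin{theo}\label{main}
Fix $1<p<\infty$. An inner function $\Theta=BS_\sigma$ equals $\Inn f'$ for some inner function $f$ of finite $\mathcal L(p)$-entropy if and only if $\sigma$ is concentrated on a countable union of Beurling--Carleson sets and $N_\Theta\in L^p(\T)$.
\end{theo}

We will see that $N_\Theta$ is always in $L^1(\T)$, so for $p=1$ the statement becomes Ivrii's theorem. Comparing the mass of a star with its entropy, as in \eqref{heavy}, goes back to Korenblum \cite{korenblum}, and our way of redistributing $\nu$ is reminiscent of the decomposition of Roberts \cite{roberts}. Let $\mathcal I_p$ be the set of inner functions described in Theorem \ref{main}.

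\begin{cor}\label{cor1}
Fix $1<p<\infty$.

(a) Products and divisors of functions in $\mathcal I_p$ belong to $\mathcal I_p$.

(b) Let $n_B(\xi)$ be the number of zeros of a Blaschke product $B$ in $\bigcup_{I\ni\xi}T(I)$. If $n_B\in L^p(\T)$, then $B\in\mathcal I_p$. The converse holds if the zeros are separated.

(c) If $\sigma$ is supported on a $\mathcal C(p)$-Beurling--Carleson set, then $S_\sigma\in\mathcal I_p$. If $S_\sigma\in\mathcal I_p$, then $\sigma$ is concentrated on a countable union of such sets.
\end{cor}

Part (b) shows that, in contrast with the case $p=1$, the Blaschke factor is no longer arbitrary. Part (c) extends to inner factors of derivatives what \cite[Theorem 1.3]{BN} proves for singular inner functions.

Our next result applies to every inner function and at every point. Let $A^2_1$ be the space of analytic functions $H$ in $\D$ with $\|H\|^2=\frac2\pi\int_\D|H|^2(1-|z|^2)\,dA<\infty$, and let $[H]$ be the closure of the polynomial multiples of $H$. The critical structure of $f$ is the subspace $[f']$. Ivrii \cite{ivrii21,ivrii26} proved that $f\mapsto[f']$ is a bijection from inner functions, modulo post-composition with automorphisms, onto the non-zero subspaces of the form $[H]$. The majorization function \cite{ARS} of an invariant subspace $M\subset A^2_1$ is
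$$
k_M(z)=\sup\{(1-|z|^2)^{3/2}|H(z)|:H\in M,\ \|H\|\le1\}.
$$
Let $\mathcal X(M)$ be the family of dyadic arcs $I$ such that $k_M<1/2$ at some point of $T(I)$, and put
$$
W_M(\xi)=\sum_{I\in\mathcal X(M)}\frac{|I|^2}{|\xi-z_I|^2},\qquad\xi\in\T .
$$
If $Z$ is the critical set of some self-mapping of $\D$, the \emph{maximal} Blaschke product $f$ for $Z$ has critical set $Z$, and $2|f'|/(1-|f|^2)$ dominates every conformal pseudometric of curvature at most $-1$ that vanishes on $Z$. See \cite{heins,kraus,KR}.

\begin{theo}\label{pointwise}
Let $f$ be an inner function and $M=[f']$. Then, with absolute constants,
\begin{equation}\label{wolff}
\mu(f)(z)\asymp\sum_{I\in\mathcal X(M)}(1-\rho(z,z_I)^2)^2,\quad z\in\D,\qquad A(f)(\xi)\asymp W_M(\xi),\quad\xi\in\T .
\end{equation}
If $f$ has finite entropy, then $M=[\Inn f']$. If $f$ is the maximal Blaschke product for $Z$, then \eqref{wolff} also holds for $M=\{H\in A^2_1:H=0\text{ on }Z\}$.
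\end{theo}

\begin{cor}\label{cor2}
Let $f$ and $M$ be as in Theorem \ref{pointwise}.

(a) $f$ has a finite angular derivative at $\xi\in\T$ if and only if $W_M(\xi)<\infty$.

(b) For $0<p<\infty$, $f$ has finite $\mathcal L(p)$-entropy if and only if $W_M\in L^p(\T)$.

(c) $f'\in H^p$ for some $p>0$ if and only if $e^{\varepsilon W_M}\in L^1(\T)$ for some $\varepsilon>0$.
\end{cor}

The function $k_M$ solves a linear problem. For a finite set $Z$ of distinct points, $k_M^2$ is a quotient of two Gram determinants of the normalized kernel $(1-\overline wz)^{-3}$. When $\Inn f'$ is an interpolating Blaschke product with zeros $\{c_n\}$, the criterion in (a) reduces to
\begin{equation}\label{interp}
\sum_n\frac{(1-|c_n|)^2}{|\xi-c_n|^2}<\infty ,
\end{equation}
which should be compared with \eqref{frostman}. For M\"obius invariant relations between $\mu(f)$ and critical points, see \cite{IN2}.

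We now fix a Hardy space. For $1/2<p<1$ there are several descriptions of the inner functions with $f'\in H^p$, see \cite{ahern,GN}, but they do not extend to $p\le1/2$. The M\"obius distortion gives one for the whole range. Consider the spherical function
$$
\varphi_p(w)=\int_\T\Big(\frac{1-|w|^2}{|\zeta-w|^2}\Big)^pdm(\zeta)\asymp
\begin{cases}(1-|w|)^{\min(p,1-p)},&p\ne1/2,\\ (1-|w|)^{1/2}\log\frac e{1-|w|},&p=1/2.\end{cases}
$$

\begin{theo}\label{hardy}
Fix $0<p<1$ and let $f$ be an inner function. The following are equivalent:
\begin{enumerate}
\item $f'\in H^p$.
\item $\displaystyle\int_\D\mu(f)(z)\,\varphi_p(f(z))\,\frac{dA(z)}{(1-|z|)^{1+p}}<\infty$.
\item $\displaystyle\sum_{I\in\mathcal X([f'])}|I|^{1-p}\varphi_p(f(z_I))<\infty$.
\end{enumerate}
\end{theo}

\begin{cor}\label{cor3}
Fix $0<p<1$. Every inner function $\Theta$ with $\int_\D(1-|\Theta|)(1-|z|)^{-1-p}dA<\infty$ equals $\Inn f'$ for an inner function $f$ with $f'\in H^p$. In particular, every sequence with $\sum(1-|c_n|)^{1-p}<\infty$ is the critical set of such a function.
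\end{cor}

Condition (3) involves the values of $f$, and we do not obtain a description in terms of $\Inn f'$ alone for a fixed $H^p$. For the union of the Hardy spaces, Corollary \ref{cor2} gives such a description, but it is less geometric than Theorem \ref{main}. Our last result shows that no criterion insensitive to constant multiples of $\nu$ can exist in that case.

\begin{theo}\label{square}
There is a Blaschke product $B$ such that $B=\Inn f'$ for an inner function $f$ with $f'\in\bigcup_{p>0}H^p$, while $B^2$ is not of this form.
\end{theo}

Section \ref{sec2} collects the auxiliary results. Theorem \ref{main} is proved in Section \ref{sec3}, Theorem \ref{pointwise} in Section \ref{sec4}, and the results on Hardy spaces in Section \ref{sec5}.

The notations $\lesssim$ and $\asymp$, and the letters $c$ and $C$ when they denote constants, refer to positive constants that depend only on fixed parameters such as $p$.

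\section{Preliminaries}\label{sec2}

Put $y(z)=1-|z|^2$. We use the hyperbolic Laplacian, the invariant measure and the Green potential
$$
L=y^2\partial\overline\partial,\qquad d\lambda=\frac{2\,dA}{\pi y^2},\qquad \mathcal Gh(z)=\int_\D g(z,w)h(w)\,d\lambda(w),
$$
where $g=-\log\rho$. Thus $L\mathcal Gh=-h$. Direct computations give
\begin{equation}\label{calc}
Ly^s=s(s-1)y^s-s^2y^{s+1},\qquad L(\Phi\circ f)=(D_hf)^2\,(L\Phi)\circ f .
\end{equation}
Given $f$, we write
$$
V=1-(D_hf)^2,\qquad v=-\log D_hf,\qquad G=\log\frac{1-|f|^2}{1-|z|^2}.
$$
Then $V\asymp\mu(f)$, $V=1-e^{-2v}$ and $LG=V$. Away from the critical points, $Lv=V$. The functions $V$, $v$, $A(f)$ and the subspace $[f']$ do not change when $f$ is post-composed with an automorphism, so we may usually assume $f(0)=0$. In that case $G\ge0$. We abbreviate
$$
V_I=V(z_I),\qquad G_I=G(z_I),\qquad a=\sum_IV_I\one_I ,
$$
where the sum runs over all dyadic arcs.

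The following facts are known. Part (a) follows from \cite[Corollary 3.7]{BM}, and part (b) from the Schwarz lemma as in \cite[Lemma 2.1]{BN}.

\begin{lm}\label{basic}
(a) $V(z)\le Ce^{2d_h(z,w)}V(w)$ for $z,w\in\D$. In particular $A(f)\asymp a$.

(b) $|G(z)-G(w)|\le Cd_h(z,w)$, and $G_J\ge G_I-C$ whenever $J\subset I$. Moreover, $G(r\xi)\le\log|f'(\xi)|+C$, and $G(r\xi)\to\log|f'(\xi)|$ as $r\to1$.
\end{lm}

Since $|f'|\le e^G$ in $\D$, part (b) shows that an inner function has $f'\in H^p$ exactly when its angular derivative is in $L^p(\T)$. The next identity is implicit in \cite{ivrii19}.

\begin{lm}\label{potential}
Let $f$ be an inner function of finite entropy and $\Theta=\Inn f'$. Then
$$
v+\mathcal GV=-\log|\Theta| .
$$
In particular $D_hf\ge|\Theta|$.
\end{lm}

\begin{proof}
Assume $f(0)=0$, and let $h$ be the Poisson integral of $\log|f'|$. By Lemma \ref{basic}, $f'$ is in the Smirnov class, so $\log|f'|=\log|\Theta|+h$ in $\D$. By the same lemma and dominated convergence, $G(r\,\cdot)\to\log|f'|$ in $L^1(\T)$. The Riesz decomposition of $G$ is therefore $G=h-\mathcal GV$. Since $v=G-\log|f'|$, the result follows.
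\end{proof}

We need an exponential version of the main result of \cite{BN}. The use of Green's formula below is taken from \cite[Lemma 3.2]{BN}.

\begin{lm}\label{tail}
There is an absolute constant $K$ such that, if $f(0)=0$, then
$$
m(\{\log|f'|>Kn,\ a<n\})\le e^{-n},\qquad n=1,2,\dots
$$
\end{lm}

\begin{proof}
Let $\mathcal T$ be a finite tree with root $I$, where $|I|\le1/4$. The arcs that are not in $\mathcal T$ but whose parent is in $\mathcal T$ form a partition $\partial\mathcal T$ of $I$. Apply Green's formula to $G$ and $\ell=\log(1/|z|)$ on $R(\mathcal T)$. The boundary has length $\lesssim|I|$ and $\ell|\nabla G|\le C$. The normal derivative of $\ell$ vanishes on the radial sides, and it equals $\pm1/|z|$ on the circular ones. Using Lemma \ref{basic}, we get
\begin{equation}\label{green}
\sum_{J\in\partial\mathcal T}|J|(G_J-G_I)\lesssim|I|+\sum_{J\in\mathcal T}|J|V_J .
\end{equation}

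Fix a large number $b$. Let $\mathcal S(I)$ consist of the maximal dyadic arcs $J\subsetneq I$ such that
$$
\sum_{J\subsetneq J'\subset I}V_{J'}\ge1\qquad\text{or}\qquad G_J>G_I+b .
$$
Call $J\in\mathcal S(I)$ exceptional if the first condition fails. Apply \eqref{green} to the tree of arcs of length greater than $2^{-j}$ which are not contained in any arc of $\mathcal S(I)$. Along each branch of this tree the numbers $V_J$ add up to at most $2$, so the right hand side is $\lesssim|I|$. Every term on the left is at least $-C|J|$. Letting $j\to\infty$, we find that the exceptional arcs have total length at most $C|I|/b$.

Start with the four arcs of length $1/4$, for which $G_I\le C$, and iterate the construction. In each step $G_J$ increases by at most $b+C$. Hence, if $K$ is large in terms of $b$, a point with $\log|f'(\xi)|>Kn$ lies in $2n$ successive stopping arcs. If also $a(\xi)<n$, then at least $n$ of these are exceptional. There are at most $4^n$ ways to choose $n$ positions, and each choice gives a set of measure at most $(C/b)^n$. It remains to take $b$ large.
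\end{proof}

Together with \eqref{known}, the lemma shows that for $0<p<\infty$,
\begin{equation}\label{equiv}
\log|f'|\in L^p(\T)\iff A(f)\in L^p(\T).
\end{equation}
It also shows that $|f'|\in L^p(\T)$ for some $p>0$ if and only if $e^{\varepsilon A(f)}\in L^1(\T)$ for some $\varepsilon>0$.

The last auxiliary result is a standard form of Carleson's lemma.

\begin{lm}\label{carleson}
Let $1<p<\infty$, $b_J\ge0$ and $Y\ge0$. If $\sum_{J\subset I}b_J|J|\le\int_IY\,dm$ for every dyadic arc $I$, then $\|\sum b_J\one_J\|_p\le p\|Y\|_p$.
\end{lm}

\begin{proof}
Let $h\ge0$, let $h_J$ be its mean over $J$, and let $h^*$ be its dyadic maximal function. Grouping the arcs with $h_J>t$ according to the maximal ones gives
$$
\sum_Jb_J|J|h_J=\int_0^\infty\sum_{h_J>t}b_J|J|\,dt\le\int_\T Yh^*\,dm\le p\|Y\|_p\|h\|_{p'} .\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

Throughout this section $f$ is an inner function of finite entropy, $\Theta=\Inn f'=BS_\sigma$, and $\nu$ is the associated measure. We will use the fact that a closed set $E$ of measure zero is a $\mathcal C(p)$-Beurling--Carleson set if and only if
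\begin{equation}\label{BC}
\sum_{I\cap E\ne\emptyset}|I|\,|\log|I||^{p-1}<\infty ,
\end{equation}
where the sum is over dyadic arcs. See \cite[Lemma 3.1]{IN1}.

It is convenient to replace $1/2$ in \eqref{heavy} by a parameter $0<\theta\le1/2$. Define the \emph{excess} of $I$ by
$$
e(I)=\sup_{\mathcal T}\Big(\nu(R(\mathcal T))-\theta\sum_{J\in\mathcal T}|J|\Big)^+,
$$
where $\mathcal T$ runs over the trees with root $I$. We call $I$ heavy if $e(I)>0$, and we let $N$ be the counting function of the heavy arcs. A tree with root $I$ consists of $I$ and of one tree, possibly empty, at each of the two children $I_1,I_2$. Hence
\begin{equation}\label{recursion}
e(I)=\big(\nu(T(I))+e(I_1)+e(I_2)-\theta|I|\big)^+ .
\end{equation}
One can think of the mass of $\nu$ as moving towards the origin. The box $T(I)$ passes the amount $e(I)$ to its parent, and it retains
$$
\beta(I)=\nu(T(I))+e(I_1)+e(I_2)-e(I)\in[0,\theta|I|].
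$$
Put $\beta^*(I)=\sum_{J\subset I}\beta(J)$.

\begin{lm}\label{balance}
For every dyadic arc $I$,
$$
\theta\sum_{\substack{J\subset I\\ J\text{ heavy}}}|J|\le\beta^*(I)\le2\sum_{\substack{J\subset I\\ J\text{ heavy}}}|J|,\qquad \beta^*(I)+e(I)=\nu(Q(I)).
$$
\end{lm}

\begin{proof}
If $J$ is heavy, then $\beta(J)=\theta|J|$. If $T(J)$ contains a zero of $B$, then $\nu(T(J))>|J|/2$, so $J$ is heavy. Therefore an arc $J$ which is not heavy and has $\beta(J)>0$ has a heavy child $J'$, and $\beta(J)\le|J'|$. This proves the two inequalities.

Adding the definition of $\beta(J)$ over the arcs $J\subset I$ with $|J|>2^{-n}$ gives
$$
e(I)+\sum_{|J|>2^{-n}}\beta(J)=\sum_{|J|>2^{-n}}\nu(T(J))+\sum_{|J|=2^{-n}}e(J).
$$
So it suffices to show that the last sum tends to $\sigma(I)$. Since $e(J)\le\nu(Q(J))$, its upper limit is at most $\sigma(I)$. Let $E$ be a Beurling--Carleson set, and test $e(J)$ on the tree of subarcs of $J$ which meet $E$. Then
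$$
\sum_{|J|=2^{-n}}e(J)\ge\sigma(E\cap I)-\theta\sum_{|J|\le2^{-n},\ J\cap E\ne\emptyset}|J| .
$$
The subtracted term tends to $0$ by \eqref{BC}. By Ivrii's theorem, $\sigma(E\cap I)$ can be made arbitrarily close to $\sigma(I)$.
\end{proof}

The first inequality and the bound $\beta^*(\T)\le\|\nu\|$ do not use $f$. Hence $N_\Theta\in L^1(\T)$ for every inner function $\Theta$.

For a measure $\tau$ on $\overline\D$ put
$$
\mathcal P\tau(J)=\int\frac{|J|}{|1-\overline wz_J|^2}\,d\tau(w).
$$
Let $\mathcal N(J)$ be the family of dyadic arcs $K$ which coincide with, or are adjacent to, a dyadic arc of length $|K|$ containing $J$. Splitting the integral according to the size of $|1-\overline wz_J|$ gives
\begin{equation}\label{poisson}
\frac{\tau(Q(J))}{|J|}\lesssim\mathcal P\tau(J)\lesssim\sum_{K\in\mathcal N(J)}\frac{|J|}{|K|}\,\frac{\tau(Q(K))}{|K|}.
\end{equation}
Let $d\alpha=(1-|z|)V\,d\lambda$. By Lemma \ref{basic}, $\alpha(T(J))\asymp|J|V_J$. We denote the Hardy--Littlewood maximal operator by $\mathcal M$.

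\begin{lm}\label{compare}
For every dyadic arc $J$,
$$
\mathcal P\alpha(J)\lesssim\mathcal P\nu(J)\lesssim1+\inf_{T(J)}v+\inf_J\mathcal Ma .
$$
\end{lm}

\begin{proof}
We have $g\ge(1-\rho^2)/2$ everywhere and $g\lesssim1-\rho^2$ where $\rho\ge1/2$. Also, the singularity of $g$ is integrable and $V\le1$. Hence, for $z\in T(J)$,
$$
\mathcal P\alpha(J)\lesssim\mathcal GV(z)\lesssim1+\mathcal P\alpha(J),\qquad\mathcal P\nu(J)\lesssim-\log|\Theta(z)| ,
$$
and the mean of $-\log|\Theta|$ over $T(J)$ is $\lesssim\mathcal P\nu(J)$. Since $\alpha(Q(K))\lesssim\int_Ka\,dm$, estimate \eqref{poisson} gives $\mathcal P\alpha(J)\lesssim\inf_J\mathcal Ma$. Both inequalities now follow from Lemma \ref{potential} and $v\ge0$.
\end{proof}

The main step is the following.

\begin{lm}\label{key}
For $1<p<\infty$, with constants depending only on $p$ and $\theta$,
$$
\|N\|_p\lesssim1+\|a\|_p,\qquad\|a\|_p\lesssim1+\|N\|_p+\log^+\|\nu\| .
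$$
\end{lm}

\begin{proof}
Call $J$ \emph{regular} if $v\le1$ at some point of $T(J)$. For such an arc, Lemma \ref{balance}, \eqref{poisson} and Lemma \ref{compare} give
$$
\sum_{\substack{J'\subset J\\J'\text{ heavy}}}|J'|\lesssim\nu(Q(J))\lesssim\int_J(1+\mathcal Ma)\,dm .
$$
If $J$ is not regular, then $V_J\ge1/2$. Each dyadic subarc of $I$ is either not regular or contained in a maximal regular subarc of $I$. Therefore
$$
\sum_{\substack{J\subset I\\J\text{ heavy}}}|J|\lesssim\int_I(1+a+\mathcal Ma)\,dm ,
$$
and Lemma \ref{carleson} yields the first estimate.

For the second estimate we must take into account that a large excess also creates distortion in smaller boxes nearby. Call $J$ \emph{shaded} if there is $K\in\mathcal N(J)$ with
\begin{equation}\label{shaded}
e(K)>\big(|K|/|J|\big)^{1/2}|K| .
\end{equation}
Let $S(\xi)$ be the number of shaded arcs containing $\xi$. If $J$ is not shaded, then Lemmas \ref{balance} and \ref{compare} together with \eqref{poisson} give
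$$
\frac{\alpha(Q(J))}{|J|}\lesssim\mathcal P\nu(J)\lesssim\sum_{K\in\mathcal N(J)}\frac{|J|}{|K|}\,\frac{\beta^*(K)+e(K)}{|K|}\lesssim\inf_J\mathcal MN+1 .
$$
We apply this to the maximal unshaded subarcs of $I$, and we use $V_J\le1$ for the shaded ones. This gives
$$
\sum_{J\subset I}V_J|J|\lesssim\int_I(1+S+\mathcal MN)\,dm .
$$
By Lemma \ref{carleson}, it only remains to estimate $\|S\|_p$.

Fix $\xi$, and let $J_j$ be the dyadic arc of length $2^{-j}$ containing $\xi$. Let $\mathcal Z$ be the set of $j\ge0$ for which $J_j$ or one of its two neighbours is heavy. Then $\#\mathcal Z\le N'(\xi)$, where $N'=\sum_{K\text{ heavy}}\one_{3K}$. We may assume that $\mathcal Z$ is finite.

Suppose that $J_j$ is shaded, and let $K$ be as in \eqref{shaded}, with $|K|=2^{-i}$. By \eqref{recursion} and $\theta\le1/2$, the $l$-th ancestor of $K$ has excess at least $e(K)-(2^l-1)|K|$. Hence
$$
i-l\in\mathcal Z\qquad\text{for } 0\le l\le\min\big(i,(j-i)/2\big).
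$$
Let $[i_0,i_1]$ be the maximal interval of integers in $\mathcal Z$ that contains $i$. If $i_0>0$, then $i-i_0+1>(j-i)/2$, so
$$
i_0\le j<i_1+2(i_1-i_0+1).
$$
If $i_0=0$, then \eqref{shaded} and $e(K)\le\|\nu\|$ give $j<3i_1+2\log_2^+\|\nu\|$. Adding over the maximal intervals of $\mathcal Z$, we obtain
$$
S\le3N'+2\log_2^+\|\nu\| .
$$
Finally, $\int hN'\,dm\lesssim\int N\,\mathcal Mh\,dm$ for every $h\ge0$, so $\|N'\|_p\lesssim\|N\|_p$.
\end{proof}

\textbf{Proof of Theorem \ref{main}.}
A function of finite $\mathcal L(p)$-entropy has finite entropy. By Ivrii's theorem we may therefore assume that $\sigma$ is concentrated on a countable union of Beurling--Carleson sets, and that $f$ is an inner function of finite entropy with $\Inn f'=\Theta$. By \eqref{equiv} and Lemma \ref{basic}, $f$ has finite $\mathcal L(p)$-entropy if and only if $a\in L^p(\T)$. By Lemma \ref{key} this is equivalent to $N\in L^p(\T)$, for any choice of $0<\theta\le1/2$.
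\qed

\medskip
\textbf{Proof of Corollary \ref{cor1}.}
(a) The function $N_\Theta$ increases with $\nu$, which settles the case of divisors. If an arc is heavy for $\nu_1+\nu_2$ with $\theta=1/2$, then it is heavy for $\nu_1$ or for $\nu_2$ with $\theta=1/4$. We have just seen that the value of $\theta$ is irrelevant.

(b) By Lemma \ref{balance}, the heavy subarcs of $I$ have total length at most $2\nu(Q(I))\le2\int_In_B\,dm$. So Lemma \ref{carleson} gives $\|N_B\|_p\lesssim\|n_B\|_p$. If the zeros are separated, then $n_B\lesssim N_B$, because $I$ is heavy whenever $T(I)$ contains a zero.

(c) If $\sigma$ is supported on $E$, then every heavy arc meets $E$. Hence $N_{S_\sigma}\lesssim1+|\log\dist(\cdot,E)|$, and the first assertion follows.

For the second, let $E_n$ be the set of $\xi$ such that all the dyadic arcs $I\ni\xi$ with $|I|\le2^{-n}$ are heavy. If $J$ is not heavy, then $\sigma(J)\le\beta^*(J)$ by Lemma \ref{balance}. Therefore
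$$
\sigma(\T\setminus E_n)\le\sum_{|J|\le2^{-n}}\beta(J)\to0\qquad\text{as } n\to\infty.
$$
An arc $I$ of length $2^{-j}\le2^{-n}$ that meets $E_n$ is heavy, and $N\ge j-n+1$ on it. Since $\int N^p\,dm=\sum_{I\text{ heavy}}\int_IN^{p-1}dm$ is finite, $E_n$ satisfies \eqref{BC}. So does its closure, because an arc that meets $\overline{E_n}$ either meets $E_n$ or is adjacent to an arc of the same length that does. This also shows that $m(\overline{E_n})=0$.
\qed

\section{M\"obius distortion and critical structures}\label{sec4}

The first lemma shows that the M\"obius distortion is determined, up to constants, by the rough location of the set where it is large.

\begin{lm}\label{barrier}
Let $0<\varepsilon<1$ and let $\mathcal X$ be a family of dyadic arcs. Assume that $V_I\ge\varepsilon$ for every $I\in\mathcal X$, and that every point where $D_hf\le\varepsilon$ is at hyperbolic distance at most $1/\varepsilon$ from some $z_I$ with $I\in\mathcal X$. Then, with constants depending only on $\varepsilon$,
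$$
V(z)\asymp\sum_{I\in\mathcal X}(1-\rho(z,z_I)^2)^2,\qquad A(f)(\xi)\asymp\sum_{I\in\mathcal X}\frac{|I|^2}{|\xi-z_I|^2}.
$$
\end{lm}

\begin{proof}
We use the following maximum principle. Suppose that $h$ is bounded above on an open set $\Omega\subset\D$, that $Lh\ge2h$ there, and that $\limsup h\le0$ on $\partial\Omega\cap\D$. Then $h\le0$ in $\Omega$. Indeed, $(L-2)y^{-1}=-1$ by \eqref{calc}, so $h-\delta y^{-1}$ cannot have a positive maximum for any $\delta>0$.

Put $P_s(z)=\sum_{I\in\mathcal X}(1-\rho(z,z_I)^2)^s$. The functions $P_3\le P_2$ are bounded by an absolute constant, because $y^2\in L^1(\lambda)$. By \eqref{calc},
$$
(L-2)y^2=-4y^3,\qquad(L-2)(y^2+4y^3)=12y^3(1-3y).
$$
Since $L$ is M\"obius invariant, $(L-2)P_2\le0$ in $\D$. Likewise $(L-2)(P_2+4P_3)\ge0$ in the open set $\Omega'$ where $1-\rho(z,z_I)^2<1/3$ for all $I\in\mathcal X$.

For the upper bound, let $\Omega=\{D_hf>\varepsilon\}$. The function $u=e^{2v}-1$ is bounded in $\Omega$, and there
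$$
Lu\ge2e^{2v}Lv=2u .
$$
Outside $\Omega$ we have $P_2\ge c$. The maximum principle, applied to $u-CP_2$, gives $V\le u\le CP_2$ in $\Omega$. Outside $\Omega$ the bound $V\le CP_2$ is trivial.

For the lower bound, note that $Lv=1-e^{-2v}\le2v$ away from the critical points, and that $v\to\infty$ at the critical points. Outside $\Omega'$ we have $v\ge V/2\ge c$ by Lemma \ref{basic}. Apply the maximum principle to $c'(P_2+4P_3)-v$, with $c'$ small, on $\Omega'$ with the critical points removed. We get $v\gtrsim P_2$ in $\D$. As $P_2$ is bounded, $V=1-e^{-2v}\gtrsim P_2$.

The second estimate follows by integrating the first one, since $|1-r\xi\overline{z_I}|\asymp1-r+|\xi-z_I|$ and $\int_0^1t(t+s)^{-4}dt\asymp s^{-2}$ for $0<s\le2$.
\end{proof}

The next lemma is a quantitative form of the arguments of Kraus \cite{kraus} and Ivrii \cite{ivrii21}.

\begin{lm}\label{kernel}
Let $f$ be an inner function and $M=[f']$. Then
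$$
2^{-1/2}D_hf\le k_M\le3D_hf .
$$
The same holds if $f$ is the maximal Blaschke product for $Z$ and $M$ is the subspace of functions vanishing on $Z$.
\end{lm}

\begin{proof}
If $\phi$ is an automorphism of $\D$, then $H\mapsto(H\circ\phi)(\phi')^{3/2}$ is unitary on $A^2_1$ and carries $[f']$ onto $[(f\circ\phi)']$. So it is enough to prove the estimates at the origin, and we may assume $f(0)=0$. From $\|z^n\|^2=2/((n+1)(n+2))$ we get $\|f'\|^2\le2\|f\|_{H^2}^2=2$. This gives the lower bound.

Let $H\in M$ with $\|H\|\le1$, and put
$$
u=-\frac1{2\pi}\int_\D g(\cdot,w)|H(w)|^2dA(w).
$$
Then $u\le0$ and $\Delta u=|H|^2$. Expanding $H$ in a power series shows that $u(0)\ge-1/4$. Since $2e^{1/4}<3$, it suffices to prove that
\begin{equation}\label{dom}
e^u|H|\le\frac{2|f'|}{1-|f|^2}.
\end{equation}
The left hand side has curvature $-e^{-2u}\le-1$, so \eqref{dom} holds in the maximal case.

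When $M=[f']$, we may assume by density that $H=qf'$ with $q$ a polynomial. Put $h=u+\log\big(|q|(1-|f|^2)/2\big)$. Where $h>0$ we have $|q|>2/(1-|f|^2)$, and therefore
$$
\Delta h=|f'|^2\Big(|q|^2-\frac4{(1-|f|^2)^2}\Big)\ge0 .
$$
Hence $h^+$ is subharmonic. It is bounded, and its radial limits vanish almost everywhere because $f$ is inner. So $h\le0$, which gives \eqref{dom}.
\end{proof}

\textbf{Proof of Theorem \ref{pointwise}.}
Let $I\in\mathcal X(M)$. By Lemma \ref{kernel}, $V>1/2$ at some point of $T(I)$, and so $V_I\ge c$ by Lemma \ref{basic}. Conversely, if $z\in T(I)$ and $D_hf(z)\le1/7$, then $I\in\mathcal X(M)$. Thus Lemma \ref{barrier} applies with an absolute $\varepsilon$, and it gives \eqref{wolff}.

Now let $f$ have finite entropy, and write $f'=\Theta O$ with $O$ outer. Since $|f'|$ is bounded below on $\T$, the function $1/O$ is bounded, and so $\Theta\in[f']$. Let $O_n$ be the outer function with modulus $\min(1,n/|O|)$ on $\T$ and $O_n(0)>0$. Then $f'O_n\in\Theta H^\infty\subset[\Theta]$, and $f'O_n\to f'$ in $A^2_1$ by dominated convergence. Hence $[f']=[\Theta]$.
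\qed

\medskip
Corollary \ref{cor2} follows at once from Theorem \ref{pointwise}, \eqref{known} and the two consequences of Lemma \ref{tail}.

To obtain \eqref{interp}, recall that an interpolating Blaschke product $\Theta$ is bounded below at pseudohyperbolic distance at least $1/2$ from its zeros \cite{garnett}. Since $D_hf\ge|\Theta|$, Lemma \ref{barrier} applies to the family of arcs $I$ such that $T(I)$ contains a zero.

\section{Derivatives in Hardy spaces}\label{sec5}

Let $u$ be a smooth function in $\D$, let $\psi>0$ be smooth and radial, and let $F(r)=\int_\T(u/\psi)(r\xi)\,dm(\xi)$. Green's formula gives
\begin{equation}\label{wronskian}
r\psi(r)^2F'(r)=\int_{|z|<r}(\psi Lu-uL\psi)\,d\lambda .
\end{equation}

\textbf{Proof of Theorem \ref{hardy}.}
We may assume $f(0)=0$. We first prove that (1) and (2) are equivalent.

\emph{The case $p\le1/2$.} Take $\psi=\varphi_p$ and $u=\varphi_p\circ f$. Since $L\varphi_p=-p(1-p)\varphi_p$, formula \eqref{calc} gives
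$$
\psi Lu-uL\psi=p(1-p)Vu\psi .
$$
Integrating \eqref{wronskian}, we obtain
$$
\lim_{r\to1}F(r)=1+p(1-p)\int_\D V\,(\varphi_p\circ f)\,\Gamma\,d\lambda,\qquad\Gamma(z)=\varphi_p(z)\int_{|z|}^1\frac{dr}{r\varphi_p(r)^2}.
$$
The function $\Gamma$ has a logarithmic singularity at the origin, and $\Gamma\asymp y^{1-p}$ near $\T$. So the integral converges exactly when (2) holds.

We claim that $\lim F(r)=\int_\T|f'|^pdm$, whether this is finite or not. Write $\varphi_p(w)=y(w)^ph(|w|^2)$, where $h={}_2F_1(p,p;1;\cdot)$. The function $h$ is increasing. It is bounded if $p<1/2$, and it is asymptotic to $\pi^{-1}\log\frac1{1-x}$ if $p=1/2$. Thus
$$
\frac u\psi(r\xi)=e^{pG(r\xi)}\frac{h(|f(r\xi)|^2)}{h(r^2)}\lesssim|f'(\xi)|^p .
$$
If $|f'(\xi)|<\infty$, this quotient tends to $|f'(\xi)|^p$. If $|f'(\xi)|=\infty$, it tends to infinity. This is clear for $p<1/2$. For $p=1/2$ the quotient is comparable to $e^{G/2}(1+t-G)/(1+t)$, where $t=-\log(1-r^2)\ge G$ and $G\to\infty$, and this expression tends to infinity. The claim follows from dominated convergence and Fatou's lemma.

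\emph{The case $p>1/2$.} Put $q=1-p$, and take $\psi=y^q$ and $u=(1-|f|^2)^q\asymp\varphi_p\circ f$. By \eqref{calc},
\begin{equation}\label{big}
\psi Lu-uL\psi=pq\,Vu\psi+q^2uy^{1+q}-q^2(D_hf)^2(1-|f|^2)^{1+q}y^q .
\end{equation}
Since $u/\psi=e^{qG}$ is subharmonic, the left hand side of \eqref{wronskian} is non-negative. The second term on the right of \eqref{big} is always $\lambda$-integrable. If (2) holds, then so is the first, and hence so is the third. In particular
$$
\int_\D|f'|^2y^{1-p}\,dA<\infty .
$$
Since $f$ is inner, Parseval's identity shows that this is equivalent to the convergence of $\int_\D(1-|f|)y^{-1-p}dA$. For $1/2<p<1$ the latter is equivalent to $f'\in H^p$, by a theorem of Ahern \cite{ahern}.

Conversely, suppose first that $f$ is a finite Blaschke product. Then $G$ is smooth on $\overline\D$, and the left hand side of \eqref{wronskian} tends to $0$ as $r\to1$. By \eqref{big} and Lemma \ref{basic},
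$$
\int_\D Vu\psi\,d\lambda\lesssim\int_\T\int_0^1\min(1,|f'(\xi)|t)^{1+q}\,t^{q-2}\,dt\,dm(\xi)\lesssim\int_\T|f'|^pdm .
$$
An inner function with $f'\in H^{1/2}$ is a Blaschke product \cite{AC}, and by \eqref{frostman} its partial products have smaller angular derivatives. So (2) follows from (1) by Fatou's lemma.

\emph{Equivalence of (2) and (3).} By \eqref{wolff} it suffices to show that
$$
\int_\D(1-\rho(z,z_I)^2)^2\varphi_p(f(z))\,y^{1-p}\,d\lambda(z)\asymp|I|^{1-p}\varphi_p(f(z_I)).
$$
The lower bound comes from integrating over $T(I)$. For the upper bound, Harnack's inequality, the identity $\varphi_p=\varphi_{1-p}$ and the Schwarz lemma give
$$
\varphi_p(f(z))\le e^{d_h(z,z_I)/2}\varphi_p(f(z_I))\lesssim(1-\rho(z,z_I)^2)^{-1/2}\varphi_p(f(z_I)).
$$
It remains to use the standard estimate \cite[Theorem 1.7]{HKZ}
$$
\int_\D\frac{y^{1/2-p}}{|1-\overline{z_I}z|^3}\,dA(z)\asymp|I|^{-1/2-p}.
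$$
\qed

\medskip
\textbf{Proof of Corollary \ref{cor3}.}
Write $\Theta=BS_\sigma$. The hypothesis implies that $\int_{\{|S_\sigma|<1/2\}}(1-|z|)^{-1}dA<\infty$. By \cite[Theorem 1.3]{BN} with $p=1$, the measure $\sigma$ is concentrated on a countable union of Beurling--Carleson sets. So Ivrii's theorem provides an inner function $f$ with $\Inn f'=\Theta$. Since $\mu(f)\le1-|\Theta|$ and $\varphi_p\le1$, condition (2) of Theorem \ref{hardy} holds.

For a Blaschke product with zeros $\{c_n\}$ we have $1-|B|^2\le\sum_n(1-\rho(\cdot,c_n)^2)$. By \cite[Theorem 1.7]{HKZ}, the $n$-th term contributes at most $C(1-|c_n|)^{1-p}$ to the integral.
\qed

\medskip
\textbf{Proof of Theorem \ref{square}.}
Given a Blaschke product $B$, let $f_k$ be an inner function of finite entropy with $f_k(0)=0$ and $\Inn f_k'=B^k$. We will construct $B$ so that $f_1'\in\bigcup H^p$, while $f_k'\notin\bigcup H^p$ for all large $k$. By the uniqueness in Ivrii's theorem, one of the products $B,B^2,B^4,\dots$ then has the required property.

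\emph{Step 1: the zeros.} Let $\Lambda\subset\D$ be a maximal set of points $c$ for which the discs $\Delta_c=\{\rho(\cdot,c)<2^{-1/2}\}$ are pairwise disjoint. Note that $\lambda(\Delta_c)=2$. For each large integer $t$, let $I_t$ be the dyadic arc of length $2^{-t^2}$ that starts at $\exp(2\pi i2^{-t})$. Put $\delta_n=2^{-tn}|I_t|$.

We call $I_t$ a node of level $0$. Each node of level $n$ is split into $2^t$ arcs of length $\delta_{n+1}$, which are grouped in consecutive blocks of four. In each block the two outer arcs are \emph{leaves} of level $n$, and the two middle arcs are \emph{nodes} of level $n+1$. The nodes of level $n$ have total length $2^{-n}|I_t|$. Moreover,
\begin{equation}\label{gap}
\text{nodes of level $n+1$ are at distance $\gtrsim\delta_{n+1}$ from points in no node of level $n$.}
\end{equation}
The zeros of $B$ are the points of $\Lambda$ that lie in the boxes $T(J)$, where $J$ is contained in a leaf of level $n$ and $\delta_{n+3}<|J|\le\delta_{n+2}$, for some $t$ and $n$. The zeros attached to a leaf $K$ satisfy $\sum(1-|c|)\asymp t|K|$. Since $\sum t|I_t|<\infty$, the Blaschke condition holds.

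\emph{Step 2: the function $f_1$.} For each zero $c$, the function $u_c=g(\cdot,c)-\frac12\mathcal G\one_{\Delta_c}$ is non-negative and vanishes outside $\Delta_c$, by the mean value property. Let $\Delta$ be the union of these discs. By Lemma \ref{potential},
$$
h:=v-1-\sum_cu_c=\tfrac12\mathcal G\one_\Delta-\mathcal GV-1 .
$$
Where $h>0$ we have $v>1$, hence $V>1/2$ and $Lh\ge0$. So $h^+$ is a subharmonic function dominated by a Green potential, and it must vanish. Thus $v\le1$ outside $\Delta$. Lemma \ref{barrier} now applies to the boxes that contain zeros, and gives
$$
A(f_1)(\xi)\lesssim\sum_J\frac{|J|^2}{|\xi-z_J|^2},
$$
where the sum runs over the arcs $J$ of Step 1.

Fix $t$, and let $d_n$ be the distance from $\xi$ to the leaves of level $n$. The arcs of a fixed length $\delta$ in those leaves contribute $\lesssim\delta/(\delta+d_n)$. So the level $n$ contributes $\lesssim\min(t,\delta_{n+2}/d_n)$.

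Suppose that $\xi$ lies in a leaf of level $l$. By \eqref{gap}, $d_n\gtrsim\delta_{n+2}$ for $n\le l-2$, and $d_n\gtrsim\delta_{l+2}$ for $n\ge l+2$. Hence the arcs in $I_t$ contribute $\lesssim t+l$. If $\xi\notin I_t$, then $d_n\gtrsim\delta_1$ for $n\ge1$, and they contribute $\lesssim\min(t,|I_t|/\dist(\xi,I_t))$.

For each $\xi$ we have $\dist(\xi,I_t)\gtrsim2^{-t}$ for all $t$ with at most one exception. Consequently $A(f_1)\lesssim t+l$ on the leaves of level $l$ in $I_t$, $A(f_1)\lesssim t$ on $3I_t\setminus I_t$, and $A(f_1)\lesssim1$ outside $\bigcup3I_t$. For small $\varepsilon>0$ we obtain
$$
\int_\T e^{\varepsilon A(f_1)}dm\lesssim1+\sum_t2^{-t^2}e^{C\varepsilon t}\sum_{l\ge0}2^{-l}e^{C\varepsilon l}<\infty .
$$
By Lemma \ref{tail}, $f_1'\in H^p$ for some $p>0$.

\emph{Step 3: the functions $f_k$.} Now let $v$ and $V$ refer to $f_k$. Let $J$ be a dyadic arc contained in a node of level $n$, with $|J|\ge4\delta_{n+1}$. Half of $J$ is covered by leaves of level $n$. The zeros attached to these leaves satisfy
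$$
g(z_J,c)\ge c_0\frac{1-|c|}{|J|}\ge c_02^{-3t},
$$
where $c_0$ is an absolute constant. Put $\eta=c_02^{-3t-1}$, and apply Jensen's formula to $v\ge0$ in the disc $\{g(z_J,\cdot)>\eta\}$. Since $V\le1$ and $\int(g(z_J,\cdot)-\eta)^+d\lambda=-\log(1-e^{-2\eta})$, we get
$$
v(z_J)\ge k\sum_{B(c)=0}(g(z_J,c)-\eta)^++\log(1-e^{-2\eta})\ge(c_1k-C)\,t ,
$$
with absolute constants $c_1,C>0$. So $V_J\ge1/2$ as soon as $k$ exceeds an absolute constant.

A point in a node of level $l$ lies in $t-1$ such arcs for each $n<l$. By \eqref{known}, $\log|f_k'|\ge A(f_k)\ge c_2tl$ on a set of measure $2^{-l}|I_t|$, where $c_2>0$ is absolute. Given $p>0$, choose $t$ with $c_2pt>\log2$ and let $l\to\infty$. This gives $\int_\T|f_k'|^pdm=\infty$.
\qed

\end{document}
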